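\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\col}{col}

\title{Uniform families of subspaces with small VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Erd\H{o}s--Frankl--Pach problem for vector spaces: how many $(d+1)$-dimensional subspaces of $\F_q^n$ can a family of VC-dimension at most $d$ contain? A star has $\qb{n-1}{d}$ members, and a theorem of Babai and Frankl gives the upper bound $(1+o(1))\qb{n}{d}$. For sets the two corresponding bounds are asymptotically equal, but for subspaces they differ by a factor of $q^d$.

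We settle the problem asymptotically for all fixed $q$ and $d$. The maximum is $(1-(\rho+o(1))^n)\qb{n}{d}$ for a constant $\rho=\rho(q,d)\in[1/2,1)$, so stars are far from optimal. Over $\F_2$ we also find the order of the second term: the maximum is $\qb{n}{d}-\Theta_d(2^{(d-1/2)n})$. For $d=1$ and any $q$, the second term has the same order as the smallest Kakeya set in $\F_q^n$. Finally, we show that families of $k$-dimensional subspaces lose a constant factor when $k\ge d+2$, and we determine this factor when $d=1$.
\end{abstract}

\section{Introduction}
\subsection{Background}
The Sauer--Shelah--Perles lemma determines the largest set system of a given VC-dimension. Its uniform counterpart, the Erd\H{o}s--Frankl--Pach problem, asks for the largest family in $\binom{[n]}{d+1}$ of VC-dimension at most $d$. A star has size $\binom{n-1}{d}$, and Frankl and Pach~\cite{FP} proved the upper bound $\binom{n}{d}$. Later constructions~\cite{AK,TX} and upper bounds~\cite{CXYZ,MZ,YY} therefore concern lower-order terms.

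This paper treats the same problem for subspaces, where even the leading term has to be found. Let $q$ be a prime power and let $V=\F_q^n$. We call a $k$-dimensional subspace a \emph{$k$-space}. We write $\qb{V}{k}$ for the set of $k$-spaces of $V$ and $\qb{n}{k}$ for its size. A family $\cF$ of subspaces \emph{shatters} a subspace $Y$ if
\[
\text{for every subspace }B\subseteq Y\text{ there is some }A\in\cF\text{ with }A\cap Y=B.
\]
The \emph{VC-dimension} of $\cF$ is the largest dimension of a shattered subspace. Babai and Frankl~\cite{BF} proved the following by linear algebra; a published proof is given by Cambie, Chornomaz, Dvir, Filmus and Moran~\cite[Theorem 1.2]{CCDFM}.

\begin{theorem}[\cite{BF,CCDFM}]\label{thm:BF}
Every family $\cF$ of subspaces of $V$ shatters at least $|\cF|$ subspaces. In particular, if $\cF$ has VC-dimension at most $d$, then $|\cF|\le\sum_{i=0}^d\qb{n}{i}$.
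\end{theorem}

The subspaces of dimension at most $d$ attain this bound, which settles the non-uniform problem and leaves the uniform one. Let $m_q(n,k,d)$ be the maximum size of a family $\cF\subseteq\qb{V}{k}$ of VC-dimension at most $d$.

\begin{ques}\label{question}
For fixed $q$ and $d$, how large is $m_q(n,d+1,d)$?
\end{ques}

An intersecting family of $(d+1)$-spaces has VC-dimension at most $d$. By the Erd\H{o}s--Ko--Rado theorem for vector spaces~\cite{FW,Hsieh}, for large $n$ the largest such family is a \emph{star}, consisting of all $(d+1)$-spaces through a fixed $1$-space. Together with Theorem~\ref{thm:BF}, this gives
\begin{equation}\label{eq:old}
(q^{-d}+o(1))\qb{n}{d}=\qb{n-1}{d}\le m_q(n,d+1,d)\le(1+o(1))\qb{n}{d}.
\end{equation}
We are not aware of an explicit earlier treatment of Question~\ref{question}, or of any improvement to either leading constant in~\eqref{eq:old}.

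\subsection{The asymptotic answer and the second term}
The situation for sets suggests that stars should be nearly optimal. A small example shows otherwise. Write $\F_2^n=V_1\oplus V_2$ with $\dim V_1=\dim V_2=n/2$, and take all $2$-spaces $\langle a,b\rangle$ with nonzero $a\in V_1$ and $b\in V_2$. The vector $a+b$ lies in only one member, so no $2$-space is shattered. This family has $(2^{n/2}-1)^2$ members, almost twice as many as a star.

Our main result shows that the upper bound in~\eqref{eq:old} is the truth for all $q$ and $d$, and that the error is tied to the finite field Kakeya problem. A \emph{Kakeya set} in $\F_q^n$ is a set containing an affine line in every direction. Let $\kappa_q(n)$ be the minimum size of such a set.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power and let $d\ge1$. There is a constant $\rho=\rho(q,d)$ such that, as $n\to\infty$,
\[
m_q(n,d+1,d)=\bigl(1-(\rho+o(1))^n\bigr)\qb{n}{d},
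\]
and
\[
\max\Bigl\{q^{-1/2},\frac12\Bigr\}\le\rho\le\min\Bigl\{q^{-1/q},\frac12+\frac1q\Bigr\}.
\]
Moreover, the following hold.
\begin{enumerate}
\item[\textup{(1)}] If $q=2$, then $m_2(n,d+1,d)=\qb{n}{d}-\Theta_d\bigl(2^{(d-1/2)n}\bigr)$.
\item[\textup{(2)}] If $d=1$, then $m_q(n,2,1)=\qb{n}{1}-\Theta_q\bigl(\kappa_q(n)\bigr)$.
\end{enumerate}
\end{theorem}

Thus $\rho(2,d)=2^{-1/2}$ for every $d$, and $\rho(q,d)\to1/2$ as $q\to\infty$, uniformly in $d$. We do not determine $\rho(q,d)$ exactly for any $q\ge3$. The proof occupies Section~\ref{sec:main}.

\subsection{Subspaces of larger dimension}
For $k\ge d+2$, Theorem~\ref{thm:BF} gives the same upper bound $(1+o(1))\qb{n}{d}$. We show in Section~\ref{sec:general} that it is then no longer tight.

\begin{theorem}\label{thm:general}
Let $q$ be a prime power and let $k>d\ge1$. As $n\to\infty$,
\[
\bigl(q^{-d(k-d-1)}-o(1)\bigr)\qb{n}{d}\le m_q(n,k,d)\le\bigl(q^{-(k-d-1)}+o(1)\bigr)\qb{n}{d}.
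\]
In particular, $m_q(n,k,1)=(1+o(1))\qb{n-k+2}{1}$ for every $k\ge2$.
\end{theorem}

\section{Useful Tools}
Throughout, $q$, $d$ and $k$ are fixed and $n$ is large. Implied constants may depend on $q$, $d$ and $k$. We often use that $\qb{n}{i}=\Theta(q^{in})$ for fixed $i$. A \emph{hyperplane} of a space is a linear subspace of codimension one.

Distinct sets $Y_1,\dots,Y_r$ form a \emph{sunflower} with $r$ petals and \emph{core} $C$ if $Y_i\cap Y_j=C$ whenever $i\ne j$. We apply the sunflower lemma to subspaces regarded as sets of vectors.

\begin{theorem}[Erd\H{o}s--Rado~\cite{ER}]\label{thm:sunflower}
Every family of more than $w!\,(r-1)^w$ sets of size $w$ contains a sunflower with $r$ petals.
\end{theorem}

Dvir~\cite{Dvir} proved the finite field Kakeya conjecture. As our dimension grows, we need the following strengthening by Dvir, Kopparty, Saraf and Sudan.

\begin{theorem}[\cite{DKSS}]\label{thm:kakeya}
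For every prime power $q$ and every $N\ge1$, we have $\kappa_q(N)\ge(q/2)^N$.
\end{theorem}

Every vector of $\F_q^N$ is a difference of two elements of any given Kakeya set, so also $\kappa_q(N)^2\ge q^N$. Hence
\begin{equation}\label{eq:kappa}
\kappa_q(N)\ge(\alpha q)^N,\qquad\text{where }\alpha:=\max\{q^{-1/2},1/2\}.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $\cF$ be a family of subspaces. A subspace $B\subseteq Y$ is a \emph{trace} on $Y$ if $B=A\cap Y$ for some $A\in\cF$, and a \emph{missing trace} on $Y$ otherwise. A subspace is \emph{private} if it lies in exactly one member of $\cF$.

\subsection{Overview of the proof}
There are four steps. First, we show that almost every member of a large family has a private hyperplane. Second, we use this to reduce the problem to finding the smallest ``saturating'' family of $d$-spaces. Third, we observe that the link of every $(d-1)$-space in a saturating family is a Kakeya set, which gives the upper bound on $m_q(n,d+1,d)$. Finally, we restate the saturation problem in terms of matrices. In that form it is submultiplicative in $n$, and good solutions can be built one row at a time.

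\subsection{Missing traces of small dimension}
The next lemma adapts to subspaces a sunflower argument for sets due to Mubayi and Zhao~\cite[Lemma 3]{MZ} and, in the form with a largest missing trace, to Chao, Xu, Yip and Zhang~\cite{CXYZ}. We allow any $k>d$, as this is needed in Section~\ref{sec:general}.

Call a $(d+1)$-space $Y$ \emph{exceptional} if it lies in a member of $\cF$ and every hyperplane of $Y$ is a trace on $Y$.

\begin{lemma}\label{lem:exceptional}
If $k>d$ and $\cF\subseteq\qb{V}{k}$ has VC-dimension at most $d$, then there are $O(q^{(d-1)n})$ exceptional spaces.
\end{lemma}
\begin{proof}
An exceptional space $Y$ is not shattered, so we may choose a missing trace $B(Y)$ on $Y$ of the largest dimension. Since $Y$ and all its hyperplanes are traces, $\dim B(Y)\le d-1$. There are $O(q^{(d-1)n})$ subspaces of dimension at most $d-1$. By Theorem~\ref{thm:sunflower}, it therefore suffices to show that, for each $B$, the exceptional spaces $Y$ with $B(Y)=B$ contain no sunflower with $r=q^k+1$ petals.

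Suppose that $Y_1,\dots,Y_r$ form such a sunflower with core $C$. Then $C$ is a subspace and $B\subseteq C\subsetneq Y_1$. Write $Y_1=C\oplus P$. Since $\dim(B+P)>\dim B$, the choice of $B(Y_1)$ gives some $A\in\cF$ with $A\cap Y_1=B+P$. It follows that
\[
A\cap C=(B+P)\cap C=B.
\]
The $r$ sets $Y_i\setminus C$ are pairwise disjoint and $|A|=q^k<r$, so $A$ misses one of them. For that index $i$ we have $A\cap Y_i=A\cap C=B$, although $B$ is a missing trace on $Y_i$. This is a contradiction.
\end{proof}

\subsection{Reduction to saturating families}
Call $\cS\subseteq\qb{V}{d}$ \emph{saturating} if every $d$-space $X\notin\cS$ lies in a $(d+1)$-space whose hyperplanes other than $X$ all belong to $\cS$. Let $\sigma(n)$ be the minimum size of a saturating family.

\begin{lemma}\label{lem:reduction}
We have
\[
\qb{n}{d}-\sigma(n)\le m_q(n,d+1,d)\le\qb{n}{d}-\sigma(n)+O(q^{(d-1)n}).
\]
\end{lemma}
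\begin{proof}
Let $\cS$ be a saturating family of size $\sigma(n)$. For each $d$-space $X\notin\cS$, choose a $(d+1)$-space $A_X$ as in the definition, and let $\cF$ consist of these spaces. Since $X$ is the only hyperplane of $A_X$ outside $\cS$, the spaces $A_X$ are distinct and each $X$ is private. Thus $X$ is a missing trace on $A_X$. A shattered space of dimension at least $d+1$ lies in a member of $\cF$, and so is itself a member. Hence $\cF$ has VC-dimension at most $d$, which proves the lower bound.

Conversely, let $\cF\subseteq\qb{V}{d+1}$ have VC-dimension at most $d$, and let $\cF'$ consist of its non-exceptional members. Each $A\in\cF'$ has a hyperplane $X_A$ that is a missing trace on $A$. Any other member containing $X_A$ would meet $A$ exactly in $X_A$, so $X_A$ is private. Put
\[
\cS:=\qb{V}{d}\setminus\{X_A:A\in\cF'\}.
\]
The spaces $X_A$ are distinct, and every hyperplane of $A\in\cF'$ other than $X_A$ belongs to $\cS$. Therefore $\cS$ is saturating and $|\cF'|\le\qb{n}{d}-\sigma(n)$. Lemma~\ref{lem:exceptional} gives $|\cF\setminus\cF'|=O(q^{(d-1)n})$, which completes the proof.
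\end{proof}

\subsection{The links are Kakeya sets}
\begin{lemma}\label{lem:link}
We have
\[
\sigma(n)\ge\qb{n}{d-1}\cdot\frac{\kappa_q(n-d+1)-1}{q^d-1}.
\]
\end{lemma}
\begin{proof}
Let $\cS$ be saturating and let $Z$ be a $(d-1)$-space. Define
\[
K_Z:=\{0\}\cup\bigcup_{X\in\cS,\ Z\subseteq X}X/Z\ \subseteq\ V/Z.
\]
We check that $K_Z$ is a Kakeya set. Let $x\in V\setminus Z$ and put $X=Z+\langle x\rangle$. If $X\in\cS$, then $X/Z$ is a line in $K_Z$ with direction $x+Z$. Otherwise there is some $v\notin X$ such that all hyperplanes of $X+\langle v\rangle$ other than $X$ belong to $\cS$. These include $Z+\langle v+tx\rangle$ for every $t\in\F_q$. Hence $K_Z$ contains the line $\{v+tx+Z:t\in\F_q\}$.

Each member of $\cS$ containing $Z$ contributes $q-1$ nonzero vectors to $K_Z$. So $Z$ lies in at least $(\kappa_q(n-d+1)-1)/(q-1)$ members of $\cS$. Every $d$-space has $(q^d-1)/(q-1)$ hyperplanes, and summing over $Z$ proves the lemma.
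\end{proof}

\subsection{Small saturating families via matrices}
Write $\col(M)$ for the column space of a matrix $M$. For each nonzero $e\in\F_q^d$, fix a $d\times(d-1)$ matrix $P_e$ whose columns form a basis of $e^\perp=\{a\in\F_q^d:a\cdot e=0\}$. When $d=1$, this matrix has no columns. If $M\in\F_q^{n\times d}$ has rank $d$, then the spaces $\col(MP_e)$ are exactly the hyperplanes of $\col(M)$.

For a map $\varphi:\F_q^{n\times d}\to\F_q^n$ and vectors $e,c\in\F_q^d$ with $e\ne0$, define
\[
R(\varphi,e,c):=\bigl\{\bigl(MP_e\mid\varphi(M)+Mc\bigr):M\in\F_q^{n\times d}\bigr\}\subseteq\F_q^{n\times d},
\]
where the bar denotes appending a column. Let
\[
\tau(n):=\min_{\varphi}\ \max_{e\ne0,\,c}\ |R(\varphi,e,c)|.
\]
Given maps for $n_1$ and $n_2$ rows, we can apply them separately to the first $n_1$ and the last $n_2$ rows of a matrix. The resulting sets $R$ are Cartesian products, so
\begin{equation}\label{eq:submult}
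\tau(n_1+n_2)\le\tau(n_1)\tau(n_2).
\end{equation}
The next two claims compare $\tau(n)$ with $\sigma(n)$.

\begin{claim}\label{claim:sigmatau}
$\sigma(n)\le q^{2d}\tau(n)$.
\end{claim}
\begin{poc}
Take a map $\varphi$ attaining $\tau(n)$. Let $\cS$ consist of the column spaces of all matrices of rank $d$ in $\bigcup_{e,c}R(\varphi,e,c)$. Then $|\cS|\le q^{2d}\tau(n)$, and we show that $\cS$ is saturating.

Let $X\notin\cS$ be a $d$-space. Write $X=\col(M)$ with $M\in\F_q^{n\times d}$, and put $v=\varphi(M)$. By the definition of $\cS$,
\begin{equation}\label{eq:inS}
Z+\langle w\rangle\in\cS\quad\text{for every hyperplane $Z$ of $X$ and every }w\in(v+X)\setminus Z.
\end{equation}
If $v\in X$, then $v+X=X$, and~\eqref{eq:inS} gives $X\in\cS$. So $v\notin X$, and $A=X+\langle v\rangle$ is a $(d+1)$-space. Any hyperplane $H\ne X$ of $A$ meets $X$ in a hyperplane $Z$ of $X$ and contains a vector $w\in v+X$. Thus $H=Z+\langle w\rangle\in\cS$ by~\eqref{eq:inS}.
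\end{poc}

\begin{claim}\label{claim:tausigma}
$\tau(n)\le q^{d^2}\bigl(\sigma(n)+\sum_{i=0}^{d-1}\qb{n}{i}\bigr)$.
\end{claim}
\begin{poc}
Let $\cS$ be a saturating family of size $\sigma(n)$. For each $d$-space $X\notin\cS$, choose $A_X$ as in the definition of a saturating family. If $\col(M)$ is such a space $X$, let $\varphi(M)$ be any vector of $A_X\setminus X$. For all other $M$, let $\varphi(M)=0$.

In the first case, the columns of $(MP_e\mid\varphi(M)+Mc)$ span a hyperplane of $A_X$ other than $X$. In the second case they span a subspace of $\col(M)$. In both cases the span belongs to $\cS$ or has dimension less than $d$. Each subspace of dimension at most $d$ is the column space of at most $q^{d^2}$ matrices with $d$ columns, and the claim follows.
\end{poc}

We now bound $\tau(n)$ using two choices of $\varphi$. They extend two known constructions of Kakeya sets: the block construction in Kopparty, Lev, Saraf and Sudan~\cite{KLSS}, and the quadratic construction in Mockenhaupt and Tao~\cite{MT} and Saraf and Sudan~\cite{SS}. The additional requirement here is that one map must work for all directions $e$ at once.

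\begin{claim}\label{claim:construction}
$\tau(n)=O(q^{dn}\beta^n)$, where $\beta:=\min\{q^{-1/q},\frac12+\frac1q\}$.
\end{claim}
\begin{poc}
Given functions $f_1,\dots,f_n:\F_q^d\to\F_q$ and a matrix $M$ with rows $\xi_1,\dots,\xi_n$, let
\[
\varphi(M):=\bigl(f_1(\xi_1),\dots,f_n(\xi_n)\bigr)^{\top}.
\]
The $i$-th row of $(MP_e\mid\varphi(M)+Mc)$ is $(\xi_iP_e,\,f_i(\xi_i)+\xi_i\cdot c)$. The fibres of the map $\xi\mapsto\xi P_e$ are the $q^{d-1}$ affine lines of $\F_q^d$ with direction $e$. Hence
\begin{equation}\label{eq:product}
|R(\varphi,e,c)|=\prod_{i=1}^n r_i,\qquad r_i:=\sum_{\ell}\bigl|\{f_i(\xi)+\xi\cdot c:\xi\in\ell\}\bigr|\le q^d,
\end{equation}
where $\ell$ runs over these lines.

\smallskip
\noindent\textbf{Linear functions.} Let $f_i(\xi)=\xi\cdot b_i$, where every vector of $\F_q^d$ occurs at least $\lfloor n/q^d\rfloor$ times among $b_1,\dots,b_n$. Fix $e\ne0$ and $c$. If $(b_i+c)\cdot e=0$, then $f_i(\xi)+\xi\cdot c$ is constant on each line with direction $e$, so $r_i=q^{d-1}$. This happens for at least $q^{d-1}\lfloor n/q^d\rfloor\ge n/q-q^{d-1}$ indices $i$. By~\eqref{eq:product},
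\[
\tau(n)\le q^{q^{d-1}}q^{dn-n/q}.
\]

\smallskip
\noindent\textbf{Quadratic functions.} Choose $f_1,\dots,f_n$ independently and uniformly from the formal polynomials in $\F_q[z_1,\dots,z_d]$ of total degree at most $2$. Fix $e\ne0$, $c$, and a line $\ell=\{\xi+te:t\in\F_q\}$. The substitution $z=\xi+te$ is a linear map onto the polynomials in $t$ of degree at most $2$. Indeed, if $e_j\ne0$, then it sends $(z_j-\xi_j)/e_j$ to $t$. Consequently, for each $y\in\F_q$, the polynomial
\[
f_i(\xi+te)+(\xi+te)\cdot c-y
\]
is uniformly distributed among the $q^3$ polynomials in $t$ of degree at most $2$. Exactly $(q-1)(q^2-q)/2$ of these are irreducible quadratics. So the value $y$ is missed on $\ell$ with probability at least
\[
\frac{(q-1)^2}{2q^2}\ge\frac12-\frac1q.
\]
Summing over $y$ and $\ell$ gives $\mathbb{E}[r_i]\le q^d(\frac12+\frac1q)$. For fixed $e$ and $c$ the variables $r_i$ are independent, and therefore
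\[
\tau(n)\le\mathbb{E}\Bigl[\sum_{e\ne0,\,c}|R(\varphi,e,c)|\Bigr]\le q^{2d}q^{dn}\Bigl(\frac12+\frac1q\Bigr)^n.
\]
The two bounds together prove the claim.
\end{poc}

\subsection{Completing the proof}
Put $D(n):=\qb{n}{d}-m_q(n,d+1,d)$. By Lemma~\ref{lem:link} and~\eqref{eq:kappa}, we have $\sigma(n)=\Omega(q^{dn}\alpha^n)$. Since $\alpha\ge q^{-1/2}$, this implies $q^{(d-1)n}=o(\sigma(n))$. Lemma~\ref{lem:reduction} and Claims~\ref{claim:sigmatau} and~\ref{claim:tausigma} now give
\begin{equation}\label{eq:same}
D(n)=(1+o(1))\sigma(n)=\Theta(\tau(n)).
\end{equation}
Together with Claim~\ref{claim:construction}, this shows that there are constants $c_1,c_2>0$ such that, for large $n$,
\begin{equation}\label{eq:sandwich}
c_1q^{dn}\alpha^n\le D(n)\le c_2q^{dn}\beta^n.
\end{equation}
By~\eqref{eq:submult} and Fekete's lemma, the limit $\rho:=q^{-d}\lim_{n\to\infty}\tau(n)^{1/n}$ exists. Then~\eqref{eq:same} gives $D(n)=(\rho+o(1))^n\qb{n}{d}$, and~\eqref{eq:sandwich} gives $\alpha\le\rho\le\beta$.

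If $q=2$, then $\alpha=\beta=2^{-1/2}$, so part~(1) follows from~\eqref{eq:sandwich}.

Finally, let $d=1$. Lemma~\ref{lem:link} gives $\sigma(n)\ge(\kappa_q(n)-1)/(q-1)$. Conversely, let $K$ be a smallest Kakeya set in $\F_q^n$. For each $x\in\F_q^n$, choose $\varphi(x)$ such that $\varphi(x)+cx\in K$ for all $c\in\F_q$. Then every set $R(\varphi,e,c)$ lies in $K$, so $\tau(n)\le\kappa_q(n)$. Part~(2) follows from~\eqref{eq:same}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Subspaces of larger dimension: Proof of Theorem~\ref{thm:general}}\label{sec:general}
\subsection{The lower bound}
Fix a $(k-d-1)$-space $C$ and let $\pi:V\to V/C$ be the quotient map. By Theorem~\ref{thm:main}, there is a family $\cF'$ of $(d+1)$-spaces of $V/C$ with VC-dimension at most $d$ and
\[
|\cF'|=(1-o(1))\qb{n-k+d+1}{d}=\bigl(q^{-d(k-d-1)}-o(1)\bigr)\qb{n}{d}.
\]
Let $\cF=\{\pi^{-1}(A'):A'\in\cF'\}\subseteq\qb{V}{k}$, and suppose that $\cF$ shatters $Y$. The zero space is a trace on $Y$, so $Y\cap C=\{0\}$ and $\pi$ is injective on $Y$. Since $\pi(\pi^{-1}(A')\cap Y)=A'\cap\pi(Y)$, the family $\cF'$ shatters $\pi(Y)$. Hence $\dim Y\le d$, as required.

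\subsection{The upper bound via private subspaces}
Let $\cF\subseteq\qb{V}{k}$ have VC-dimension at most $d$. We show that all but $o(q^{dn})$ members contain at least $q^{k-d-1}$ private $d$-spaces.

For a subspace $X$ of some member of $\cF$, define
\[
\cF(X):=\{A\in\cF:X\subseteq A\}\qquad\text{and}\qquad\cl(X):=\bigcap_{A\in\cF(X)}A.
\]
Then $\dim\cl(X)\le k$, and $X\subseteq\cl(X')$ holds if and only if $\cF(X')\subseteq\cF(X)$. Let $\cN$ be the set of $d$-spaces that lie in $\cl(Y)$ for some exceptional space $Y$. By Lemma~\ref{lem:exceptional},
\begin{equation}\label{eq:N}
|\cN|=O(q^{(d-1)n}).
\end{equation}
Call a $d$-space \emph{ordinary} if it is not in $\cN$.

\begin{claim}\label{claim:private}
If $A\in\cF$ contains an ordinary $d$-space that is not private, then $A$ contains at least $q^{k-d-1}$ private $d$-spaces.
\end{claim}
\begin{poc}
Among the ordinary $d$-spaces $X\subseteq A$ with $|\cF(X)|\ge2$, choose one that minimizes $|\cF(X)|$. Then $\cl(X)$ is a proper subspace of $A$. The number of $(d+1)$-spaces $Y$ with $X\subseteq Y\subseteq A$ and $Y\not\subseteq\cl(X)$ is therefore at least
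\[
\frac{q^{k-d}-q^{k-d-1}}{q-1}=q^{k-d-1}.
\]
Fix such a space $Y$. It contains the ordinary space $X$, so it is not exceptional, and some hyperplane $X'$ of $Y$ is a missing trace on $Y$. Every member containing $X'$ must then contain $Y$. Thus
\[
\cF(X')=\cF(Y)\subsetneq\cF(X),
\]
where the inclusion is strict because $Y\not\subseteq\cl(X)$.

The space $X'$ is ordinary. Indeed, if $X'\subseteq\cl(Y_0)$ with $Y_0$ exceptional, then $\cF(Y_0)\subseteq\cF(X')\subseteq\cF(X)$, which would put $X$ in $\cN$. By the choice of $X$, it follows that $X'$ is private. Finally, $X'\ne X$ gives $Y=X+X'$, so different spaces $Y$ yield different spaces $X'$.
\end{poc}

We split $\cF$ into three parts:
\begin{itemize}
\item $\cF_1$ consists of the members with at least $q^{k-d-1}$ private $d$-spaces;
\item $\cF_2$ consists of the members outside $\cF_1$ with no ordinary $d$-space;
\item $\cF_3=\cF\setminus(\cF_1\cup\cF_2)$.
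\end{itemize}
Counting private $d$-spaces gives $|\cF_1|\le q^{-(k-d-1)}\qb{n}{d}$.

\begin{claim}\label{claim:F2}
$|\cF_2|=O(q^{(d-1)n})$.
\end{claim}
\begin{poc}
Every subspace shattered by $\cF_2$ has dimension at most $d$ and lies in a member of $\cF_2$. In particular, every $d$-space shattered by $\cF_2$ belongs to $\cN$. Theorem~\ref{thm:BF} gives $|\cF_2|\le|\cN|+\sum_{i=0}^{d-1}\qb{n}{i}$, and we apply~\eqref{eq:N}.
\end{poc}

\begin{claim}\label{claim:F3}
$|\cF_3|=O(q^{dn-n/(k+1)})$.
\end{claim}
\begin{poc}
Let $A\in\cF_3$. Then $A$ contains an ordinary $d$-space $X_A$, and by Claim~\ref{claim:private} all ordinary $d$-spaces in $A$ are private. Choose a hyperplane $Z_A$ of $X_A$.

We first show that $A$ is spanned by the spaces $X\in\cN$ with $Z_A\subseteq X\subseteq A$. Otherwise, all of them lie in a hyperplane $H$ of $A$ containing $Z_A$. There are $q^{k-d}$ $d$-spaces between $Z_A$ and $A$ that are not contained in $H$. These would all be ordinary, hence private, contradicting $A\notin\cF_1$.

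For a $(d-1)$-space $Z$, let $\deg(Z)$ be the number of members of $\cN$ containing $Z$. By~\eqref{eq:N}, we have $\sum_Z\deg(Z)=O(q^{(d-1)n})$. Put $T=q^{n/(k+1)}$ and consider two cases.

\smallskip
\noindent\textbf{Case 1.} Suppose that $\deg(Z_A)\le T$. The space $A$ is a sum of $k$ members of $\cN$ containing $Z_A$, with repetitions allowed. So there are at most $\qb{n}{d-1}T^k=O(q^{dn}/T)$ such members $A$.

\smallskip
\noindent\textbf{Case 2.} Suppose that $\deg(Z_A)>T$. There are $O(q^{(d-1)n}/T)$ choices for $Z_A$, and then at most $q^n$ choices for $X_A$. Since $X_A$ is private, it determines $A$. So there are $O(q^{dn}/T)$ such members as well.
\end{poc}

Adding the three bounds, we obtain
\[
|\cF|\le q^{-(k-d-1)}\qb{n}{d}+O\bigl(q^{dn-n/(k+1)}\bigr),
\]
which proves Theorem~\ref{thm:general}.\qed

\section{Concluding remarks}
Theorem~\ref{thm:main} gives the leading term of $m_q(n,d+1,d)$ over every finite field, and the order of the second term over $\F_2$. For $q\ge3$ the value of $\rho(q,d)$ remains open. By part~(2) of the theorem, finding $\rho(q,1)$ is the same as finding the exponential growth rate of the smallest Kakeya sets over a fixed field, a problem studied in~\cite{KLSS}. Lemma~\ref{lem:link} and~\eqref{eq:same} show that $\rho(q,d)\ge\rho(q,1)$ for every $d$, and equality holds when $q=2$.

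\begin{ques}
Is $\rho(q,d)$ independent of $d$ for every prime power $q$?
\end{ques}

The two bounds in Theorem~\ref{thm:general} agree exactly when $d=1$ or $k=d+1$. We do not know the leading constant in the other cases. The first of these is $q=2$, $k=4$ and $d=2$, where the ratio $m_2(n,4,2)/\qb{n}{2}$ lies between $\frac14-o(1)$ and $\frac12+o(1)$.

\begin{thebibliography}{99}
\bibitem{AK} R.~Ahlswede and L.~H. Khachatrian. Counterexample to the Frankl--Pach conjecture for uniform, dense families. \emph{Combinatorica}, 17:299--301, 1997.

\bibitem{BF} L.~Babai and P.~Frankl. \emph{Linear Algebra Methods in Combinatorics}. Manuscript, University of Chicago, 1992.

\bibitem{CCDFM} S.~Cambie, B.~Chornomaz, Z.~Dvir, Y.~Filmus, and S.~Moran. A Sauer--Shelah--Perles lemma for lattices. \emph{Electron. J. Combin.}, 27(4), 2020. arXiv:1807.04957.

\bibitem{CXYZ} T.-W. Chao, Z.~Xu, C.~H. Yip, and S.~Zhang. Uniform set systems with small VC-dimension. arXiv preprint, 2025.

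\bibitem{Dvir} Z.~Dvir. On the size of Kakeya sets in finite fields. \emph{J. Amer. Math. Soc.}, 22:1093--1097, 2009.

\bibitem{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf, and M.~Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. \emph{SIAM J. Comput.}, 42:2305--2328, 2013.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{FP} P.~Frankl and J.~Pach. On disjointly representable sets. \emph{Combinatorica}, 4:39--45, 1984.

\bibitem{FW} P.~Frankl and R.~M. Wilson. The Erd\H{o}s--Ko--Rado theorem for vector spaces. \emph{J. Combin. Theory Ser. A}, 43:228--236, 1986.

\bibitem{Hsieh} W.~N. Hsieh. Intersection theorems for systems of finite vector spaces. \emph{Discrete Math.}, 12:1--16, 1975.

\bibitem{KLSS} S.~Kopparty, V.~F. Lev, S.~Saraf, and M.~Sudan. Kakeya-type sets in finite vector spaces. \emph{J. Algebraic Combin.}, 34:337--355, 2011.

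\bibitem{MT} G.~Mockenhaupt and T.~Tao. Restriction and Kakeya phenomena for finite fields. \emph{Duke Math. J.}, 121:35--74, 2004.

\bibitem{MZ} D.~Mubayi and Y.~Zhao. On the VC-dimension of uniform hypergraphs. \emph{J. Algebraic Combin.}, 25:101--110, 2007.

\bibitem{SS} S.~Saraf and M.~Sudan. An improved lower bound on the size of Kakeya sets over finite fields. \emph{Anal. PDE}, 1:375--379, 2008.

\bibitem{TX} T.~Tran and Z.~Xu. Beating the Ahlswede--Khachatrian bound for the Erd\H{o}s--Frankl--Pach problem. arXiv:2606.23469, 2026.

\bibitem{YY} T.~Yang and X.~Yu. Maximum size of a uniform family with bounded VC-dimension. arXiv preprint, 2025.
\end{thebibliography}

\end{document}
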